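\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\bn}{{\bm{n}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
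\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Vectorial Drinfeld modular forms of arbitrary rank]{The structure of vectorial Drinfeld modular forms of arbitrary rank over Tate algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the vectorial Drinfeld modular forms for $\GL_r(\FF_q[\theta])$ with values in a Tate algebra form a free module over the scalar forms. This holds for every rank $r$, every number of variables and every algebraic representation, with an optimal bound for the weights of the generators. For tensor products of tautological representations we give an explicit basis in each weight and type; in type zero it consists of products of at most $r$ Eisenstein series. Over a field of coefficients, freeness extends to all representations when $r=2$, and fails for some representation in each rank $r\geq3$.
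\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical theory of vectorial modular forms for $\SL_2(\ZZ)$ is organized around the free module theorem \cite{MM}: the forms attached to a representation of dimension $n$ make up a free module of rank $n$ over the scalar forms. Pellarin and Perkins, refining a result of \cite{Pel12}, found an analogue for $\GL_2(A)$, where $A=\FF_q[\theta]$. Let $\rho_t^*(\gamma)$ be the inverse transpose of $\gamma$, with $\theta$ replaced by a variable $t$. Their structure theorem \cite[Theorem 3.9]{PP} states that the forms for $\rho_t^*$ with values in the Tate algebra are freely generated by two Eisenstein series $\Ecal_1$ and $\Ecal_q$. They asked for an extension of their results to
\[\rho_s=\rho_{t_1}^*\otimes\cdots\otimes\rho_{t_s}^*,\]
with values in the Tate algebra $\TT_s$ in $s$ variables.

Two later works are closest to ours. In rank two, Pellarin \cite{Pel} proved finite dimensionality for his representations of the first kind. For $\rho_s$ he determined the forms of weight one, and he proved, over a field containing $\TT_s$, that the submodule of \emph{strongly regular} forms is free. In arbitrary rank, Gezmi\c{s} and \"Ulkem \cite{GU} obtained a structure theorem for one particular representation in one variable.

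Here we treat all ranks $r\geq2$ and all numbers of variables together. We call a representation of $\Gamma=\GL_r(A)$ \emph{algebraic} if it has the form
\begin{equation}\label{algebraic}
\rho(\gamma)=\sigma\big(\rho_{t_1}^*(\gamma),\dots,\rho_{t_s}^*(\gamma)\big),\qquad s\geq1,
\end{equation}
where $\sigma$ is any finite dimensional rational representation of the algebraic group $\GL_r^s$ over $\FF_q$, semisimple or not. Our main result, Theorem \ref{structure}, is that \emph{the modular forms for $\rho$ make up a free module of rank $\dim\rho$ over the ring $\TT_s[g_1,\dots,g_{r-1},h]$ of scalar forms}. The forms of a fixed type are free over $\TT_s[g_1,\dots,g_r]$, on generators of weight at most
\[\kappa:=\sum_{i=1}^r(q^i-1).\]
This bound does not depend on $s$ or $\rho$, and it cannot be lowered.

After the preliminaries of \S\ref{tools}, we show in \S\ref{forms} that the forms for \emph{any} representation of $\Gamma$ on an $\FF_q$-vector space are the Poincar\'e series of an explicit module of invariants of the finite group $\GL_r(\FF_q)$ (Theorem \ref{comparison}). In \S\ref{modules} we deduce the structure theorem. We also show that, over a field, no hypothesis on $\rho$ is needed when $r=2$, while some hypothesis is needed for each $r\geq3$ (Theorem \ref{arbitrary}). In \S\ref{bases} we give an explicit $\TT_s$-basis for $\rho_s$ in every weight and type (Theorem \ref{basis}), and a formula for the weights of the free generators. The theorem of Pellarin and Perkins is the case $r=2$, $s=1$ of Corollary \ref{smalls}. Stability under Hecke operators is checked in \S\ref{hecke}.

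Several of our tools come from earlier work. Gekeler \cite{Gek} studied the reduction of the basic scalar forms on the central affinoid. The ring of \S\ref{reciprocals} and its unipotent invariants were analyzed by Pink and Schieder \cite{PS}; see also Terao \cite{Ter} for its decomposition and Pink \cite{Pink} for its boundary ideal. The criterion in Proposition \ref{criterion} is modeled on Klyachko's for toric vector bundles \cite{Kly}. The link between cusp forms and Steinberg modules goes back to Teitelbaum \cite{Tei}. Our indexing set generalizes the admissible sequences that describe Steinberg summands in Mitchell and Priddy \cite{MP}, and we count it by a character computation in the style of Chastkofsky and Jantzen (see \cite{Hum}, and compare \cite{WW}).

One point is left open. For $\rho_s$, free generators can be selected among the series of Theorem \ref{basis} by linear algebra over $\FF_q$, and we know their weights, but we have no closed rule for the selection.

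\begin{problem}
For each type, describe combinatorially $r^s$ admissible pairs whose series are free generators over $\TT_s[g_1,\dots,g_r]$.
\end{problem}

\section{Basic tools}\label{tools}

\subsection{The period domain}
Let $K_\infty=\FF_q((1/\theta))$, with $|\theta|=q$, and let $\CC_\infty$ be the completion of an algebraic closure. Put $\Gamma=\GL_r(A)$ and $G=\GL_r(\FF_q)$. Let $\Omega\subset\CC_\infty^r$ be the set of column vectors with $K_\infty$-linearly independent entries. This is the cone over Drinfeld's space. It is smooth and connected, so a holomorphic function that vanishes on a non-empty affinoid open subset is zero. We refer to \cite{BBP} for these foundations.

Let $x_1,\dots,x_r$ be the coordinate functions, let $V$ be their $\FF_q$-span, and let $L$ be their $A$-span. For $J\subset\{1,\dots,r\}$ let $V_J$ be the span of the $x_j$ with $j\in J$, and write $V_j=V_{\{1,\dots,j\}}$. The group $\Gamma$ acts on functions by $(\gamma F)(z)=F(\gamma^{-1}z)$. It thus acts on $L$ through the inverse transpose, and we identify $G$ with $\GL(V)$.

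For $a=\sum a_ix_i\in L$ put $|a|=\max|a_i|$. On each affinoid of $\Omega$ we have $|a(z)|\geq\epsilon|a|$, with $\epsilon>0$ independent of $a$ and $z$. On the \emph{central affinoid}
\[\Xf=\{z:\ |v(z)|=1\text{ for all }v\in V\setminus\{0\}\}\]
we have $|a(z)|=|a|$. Write $z=(z',y)$ with $y=z_r$, and let $|z|_\Im$ be the distance from $y$ to the $K_\infty$-span of the entries of $z'$. With $\mu(z)=\min_{0\neq a\in L}|a(z)|$, we have
\begin{equation}\label{minimum}
\mu(z)\geq\min\{\mu(z'),|z|_\Im\}.
\end{equation}

\subsection{Coefficients}
For an $\FF_q$-vector space $W$, let $\widehat W$ be the completion of $\CC_\infty\otimes_{\FF_q}W$ for the norm that makes every basis of $W$ orthonormal. An element of norm at most $1$ has a \emph{reduction} in $\Fbar\otimes W$. For $W=\FF_q[t_1,\dots,t_s]$ we obtain $\TT_s$. For $W=\FF_q(t_1,\dots,t_s)$ we obtain the field $\KK_s$, the completion of $\CC_\infty(t_1,\dots,t_s)$ for the Gauss norm.

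A function $\Omega\to\widehat W$ is \emph{holomorphic} if on each affinoid it is a uniform limit of finite sums $\sum F_iw_i$, with $F_i$ scalar holomorphic and $w_i\in W$. Let $\Acal$ be the ring obtained from $\FF_q[x_1,\dots,x_r]$ by inverting all $v\in V\setminus\{0\}$. The holomorphic functions $\Xf\to\widehat W$, with the supremum norm $\|\cdot\|_\Xf$, form the space $\widehat{\Acal\otimes W}$. We grade $\Acal$ by \emph{weight}, the opposite of the degree.

\subsection{The ring of reciprocals}\label{reciprocals}
In this subsection $r$ may be any non-negative integer. Let $R\subset\Acal$ be the $\FF_q$-algebra generated by the $1/v$. Let $N\subset G$ be the Sylow subgroup of all $g$ with $gx_i\in x_i+V_{i-1}$ for every $i$. Put
\[f_i=\sum_{u\in V_{i-1}}\frac1{x_i+u},\qquad
e(T)=T\prod_{v\neq0}\Big(1-\frac Tv\Big)=T+\sum_{i=1}^rc_iT^{q^i}.\]
By \cite[Theorem 3.1]{PS}, the rings of invariants are the polynomial rings
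\[R^N=\FF_q[f]:=\FF_q[f_1,\dots,f_r],\qquad R^G=\FF_q[c]:=\FF_q[c_1,\dots,c_r].\]
Here $f_i$ has weight $1$ and $c_i$ has weight $q^i-1$. A finite extension of graded polynomial rings is free, and comparing Hilbert series shows that $\FF_q[f]$ has an $\FF_q[c]$-basis of weights at most $\kappa-r$. Let $\eta$ be the product of the $1/v$, with one $v$ on each line of $V$. By Moore's determinant formula, $\eta(gz)=\det(g)^{-1}\eta(z)$ for $g\in G$. Also $\eta^{q-1}=\pm c_r$.

For a subspace $U\subset V$, let $I_U$ be the span of the products $1/(v_1\cdots v_k)$ in which $v_1,\dots,v_k$ span $U$. Thus $I_0=\FF_q$ and $I_UI_{U'}\subset I_{U+U'}$. If $U$ is a hyperplane, we view $F\in\Acal$ as a rational function of some $x\in V\setminus U$ over the field $\FF_q(U)$. We say that $F$ is \emph{finite at $U$} if it has no pole at $x=\infty$, and we write $\pi_UF$ for its value there. The choice of $x$ does not matter. For $\bn\in\ZZ_{\geq1}^r$ put $x^{-\bn}=\prod x_i^{-n_i}$.

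\begin{lemma}\label{ring}
1. $R$ is the set of $F\in\Acal$ that are finite at every hyperplane.

2. $R=\bigoplus_UI_U$, and $\pi_U$ is the projection onto $\bigoplus_{U'\subset U}I_{U'}$.

3. The $g(x^{-\bn})$, for $g\in N$ and $\bn\in\ZZ_{\geq1}^r$, form an $\FF_q$-basis of $I_V$. In particular, $I_V$ is a projective $\FF_q[G]$-module.

4. The $g(1/(x_1\cdots x_r))$, for $g\in N$, form an $\FF_q[f]$-basis of $I_V$.
\end{lemma}

\begin{proof}
The elements of $R$ are finite at every hyperplane. Conversely, we show by induction on $r$ that any $F$ with this property is a linear combination of the products
\begin{equation}\label{products}
\prod_{i\in J}(x_i+u_i)^{-n_i},\qquad J\subset\{1,\dots,r\},\quad u_i\in V_{i-1},\quad n_i\geq1.
\end{equation}
Expand $F$ in partial fractions as $F_\infty+\sum_{u,n}F_{u,n}(x_r+u)^{-n}$. The coefficients lie in the ring $\Acal$ of $V_{r-1}$, where the differences of the poles are units.

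Fix $y=x_r+u$, a hyperplane $U'$ of $V_{r-1}$, and $x\in V_{r-1}\setminus U'$. Write $F=y^{-b}F_1/F_2$, where $F_1$ is a polynomial and $F_2$ is a product of elements of $V\setminus\FF_qy$. Finiteness at $U'+\FF_qy$ gives
\[\deg_xF_1\leq\deg_xF_2=\deg_x(F_2|_{y=0}).\]
Hence all coefficients of the Laurent expansion of $F$ in $y$ are finite at $U'$. The induction hypothesis therefore applies to each $F_{u,n}$. It follows that $F-F_\infty\in R$, so the hypothesis applies to $F_\infty$ too. This proves 1.

The operator $\pi_U$ is the identity on $I_{U'}$ if $U'\subset U$, and is zero on it otherwise. So the $I_{U'}$, which span $R$, lie in distinct common eigenspaces of the $\pi_U$. This proves 2. The products \eqref{products} are independent, by uniqueness of partial fractions, and each lies in an $I_U$ with $\dim U=|J|$. This gives the basis in 3. Projectivity follows, since $I_V$ is free over the group algebra of a Sylow subgroup.

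Consider a non-trivial relation among the $1/(x_r+u)$ over $\FF_q(V_{r-1})[f_r]$. Suppose that the coefficient of index $u$ has the maximal degree $d$ in $f_r$. Its term is then the only one with a pole of order $d+1$ at $x_r=-u$, which is impossible. By induction, the elements in 4 are independent over $\FF_q[f]$. Their span has Hilbert series $|N|T^r/(1-T)^r$, and so does $I_V$, by 3.
\end{proof}

\section{Vectorial modular forms of arbitrary rank}\label{forms}

\subsection{Definitions}
In this section $W$ is any $\FF_q[\Gamma]$-module. The group $\Gamma$ acts on $\widehat W$ by isometries.

\begin{definition}\label{VMF}
A \emph{vectorial modular form} of weight $k$ and type $m\pmod{q-1}$ for $W$ is a holomorphic function $\Hcal:\Omega\to\widehat W$ such that
\[\Hcal(\lambda z)=\lambda^{-k}\Hcal(z),\qquad \Hcal(\gamma z)=\det(\gamma)^{-m}\,\gamma\cdot\Hcal(z)\qquad(\lambda\in\CC_\infty^\times,\ \gamma\in\Gamma),\]
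and such that, for each fixed $z'$, $\Hcal(z',y)$ is bounded as $|z|_\Im\to\infty$. These forms make up a space $\MM_k^m(W)$. We put $\MM^m(W)=\bigoplus_k\MM_k^m(W)$ and $\MM(W)=\bigoplus_m\MM^m(W)$. If the action is given by $\rho$, we also write $\rho$ in place of $W$.
\end{definition}

Restriction to $z_r=1$ produces the usual factor of automorphy. Since $\Gamma$ contains the permutation matrices, it does not matter which coordinate tends to infinity. For $r=2$ the growth condition is that of \cite{Pel}. We compare it with that of \cite{PP} in Remark \ref{samedef}.

For $W=\FF_q$ we recover the scalar forms, about which we use the following facts \cite{BBP,Gek}. Let $g_1,\dots,g_r$ be the coefficient forms, of weights $q^i-1$. Let $h$ be Gekeler's form of weight $(q^r-1)/(q-1)$ and type $1$. Then
\[\MM^0(\FF_q)=\CC_\infty[g_1,\dots,g_r],\qquad\MM(\FF_q)=\CC_\infty[g_1,\dots,g_{r-1},h]\]
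are polynomial rings, and the first is also generated by the Eisenstein series. The form $g_r$ has no zero on $\Omega$. As $|z|_\Im\to\infty$, $g_{r-1}(z',y)$ tends to the discriminant of $z'$, which is non-zero.

\subsection{Poincar\'e series}
For a subspace $U\subset V$, let $\Gamma_U\subset\Gamma$ be the group fixing $U$ pointwise, and let $W_U=W^{\Gamma_U}$. Write $\Gamma_i$ and $W^{(i)}$ for these objects when $U$ is spanned by the $x_j$ with $j\neq i$. By the Euclidean algorithm, the $\Gamma_i$ with $i\notin J$ generate $\Gamma_{V_J}$. Thus
\begin{equation}\label{intersection}
W_{V_J}=\bigcap_{i\notin J}W^{(i)}.
\end{equation}
Translating by $G$, we see that each $W_{U'}$ is the intersection of the $W_U$ over the hyperplanes $U\supset U'$. We define
\[\Rcal(W)=\bigoplus_{U\subset V}I_U\otimes W_U,\qquad \Mcal^0(W)=\Rcal(W)^G,\qquad\Mcal^m(W)=\Mcal^0(W\otimes{\det}^{-m}).\]
The first is a graded $R$-module and the others are graded $\FF_q[c]$-modules. By Lemma \ref{ring}, an element $\phi\in\Acal\otimes W$ lies in $\Rcal(W)$ if and only if, for every hyperplane $U$,
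\begin{equation}\label{boundary}
\phi\text{ is finite at }U\quad\text{and}\quad\pi_U\phi\in\FF_q(U)\otimes W_U.
\end{equation}

Let $\phi=\sum_U\phi_U\in\Mcal_k^0(W)$. For $\gamma\in\Gamma$ put $\phi_{\gamma U}(z)=\gamma\cdot\phi_U(\gamma^{-1}z)$. This depends only on the $\FF_q$-subspace $\gamma U$ of $L$. Indeed, $\gamma U=\gamma'U'$ implies $\gamma'^{-1}\gamma\in G\,\Gamma_U$, while $\phi$ is $G$-invariant and $\phi_U$ is $\Gamma_U$-invariant. We set
\[P\phi=\sum_E\phi_E,\]
where $E$ runs through the distinct subspaces $\gamma U$ of $L$.

\begin{lemma}\label{poincare}
We have $P\phi\in\MM_k^0(W)$, with $\|P\phi(z)\|\leq\mu(z)^{-k}$ on $\Omega$ and $\|P\phi-\phi\|_\Xf\leq q^{-1}$.
\end{lemma}

\begin{proof}
If $k\leq0$, only $E=0$ can contribute, and the lemma is clear. Let $k\geq1$. The function $\phi_E$ is a sum of terms $w/(a_1\cdots a_k)$, where $w\in W$ and the $a_i$ span $E$. Hence
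\[\|\phi_E(z)\|\leq\mu(z)^{1-k}\Big(\max_{a\in E}|a(z)|\Big)^{-1}.\]
So the series converges uniformly on affinoids and satisfies the first bound. Its terms are permuted by $\Gamma$, and the growth condition follows from \eqref{minimum}. The terms with $E\subset V$ add up to $\phi$. The others have norm at most $q^{-1}$ on $\Xf$.
\end{proof}

\subsection{Regularity at infinity}

\begin{proposition}\label{reduction}
Let $\Hcal\in\MM_k^0(W)$ satisfy $\|\Hcal\|_\Xf\leq1$. Then the reduction $\overline\Hcal$ of $\Hcal|_\Xf$ lies in $\Fbar\otimes\Mcal_k^0(W)$.
\end{proposition}

\begin{proof}
The reduction is $G$-invariant and has weight $k$. It is therefore enough to check \eqref{boundary}, over $\Fbar$, for $U=V_{r-1}$.

Fix $z'\in\Fbar^{\,r-1}$ with $\FF_q$-independent entries, and let $L'$ be the $A$-span of these entries. Put
\[D=\{y:\ |y-\lambda|\geq1\text{ for all }\lambda\in L'\},\qquad D_0=\{y\in D:\ |y|\leq1\}.\]
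Every element of $K_\infty L'$ is at distance less than $1$ from $L'$. So $F(y)=\Hcal(z',y)$ is holomorphic on $D$. Since $\{z'\}\times D_0\subset\Xf$, the functional equation gives $\|F\|\leq1$ on $\lambda+D_0$ for every $\lambda\in L'$.

We use the Mittag-Leffler decomposition \cite[\S2.2]{FP}. On a closed disc with finitely many disjoint open discs removed, a holomorphic function is uniquely the sum of a power series and of one principal part for each removed disc. Its norm is the maximum of the norms of these summands. Applied coordinatewise on $\lambda+D_0$, this shows that the principal part of $F$ at $\lambda$ is
\[F_\lambda(y)=\sum_{n\geq1}b_{\lambda,n}(y-\lambda)^{-n},\qquad\|b_{\lambda,n}\|\leq1,\quad\lim_nb_{\lambda,n}=0.\]
In particular $\|F_\lambda(y)\|\leq|y-\lambda|^{-1}$ on $D$, so $\sum_\lambda F_\lambda$ converges uniformly on bounded subsets of $D$.

By uniqueness, the $F_\lambda$ are also the principal parts of $F$ on $D\cap\{|y|\leq C\}$, for every large $C$. Thus $F-\sum F_\lambda$ extends to an entire function. On the circle $|y|=q^{n+1/2}$ we have $|z|_\Im=|y|$, so this function is bounded on these circles as $n\to\infty$. It is therefore constant:
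\begin{equation}\label{ML}
\Hcal(z',y)=b+\sum_{\lambda\in L'}F_\lambda(y),\qquad\|b\|\leq1.
\end{equation}
In particular $\Hcal(z',y)\to b$ as $|z|_\Im\to\infty$. The elements of $\Gamma_U$ fix $z'$ and send $y$ to $\epsilon y+\lambda$, with $\epsilon\in\FF_q^\times$ and $\lambda\in L'$. Hence they fix $b$.

Now reduce \eqref{ML} on $D_0$. The terms with $|\lambda|>1$ disappear, and the other $F_\lambda$ become rational functions vanishing at infinity. So $\overline\Hcal(z',y)$ is finite at $y=\infty$, with value in $\Fbar\otimes W_U$. Write $\overline\Hcal$ as a fraction whose denominator is monic in $x_r$, of degree $d$. We have shown that, at each $z'$ as above, the coefficient of $x_r^j$ in the numerator vanishes for $j>d$ and lies in $\Fbar\otimes W_U$ for $j=d$. These $z'$ are Zariski dense, and \eqref{boundary} follows.
\end{proof}

\begin{remark}\label{samedef}
For $r=2$ and $\rho_t^*$, the growth condition of \cite{PP} is that $h_1\to0$ and $uh_2\to0$. Here $h_1,h_2$ are the coordinates of $\Hcal(z_1,1)$ and $u$ is Goss' uniformizer. This condition implies boundedness, by \cite[Lemma 2.3 and Corollary 2.6]{PP}. Conversely, a bounded form has a limit by \eqref{ML}. The limit is fixed by the translations, so its first coordinate is zero. The two definitions therefore agree.
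\end{remark}

\begin{theorem}\label{comparison}
For every $\FF_q[\Gamma]$-module $W$ and all $k,m$, the map $P$ extends to an isometric isomorphism
\[\widehat{\Mcal_k^m(W)}\longrightarrow\big(\MM_k^m(W),\|\cdot\|_\Xf\big).\]
Every $\Hcal\in\MM_k^m(W)$ satisfies $\|\Hcal(z)\|\leq\|\Hcal\|_\Xf\,\mu(z)^{-k}$ on $\Omega$.
\end{theorem}

\begin{proof}
After twisting $W$ we may assume $m=0$. By Lemma \ref{poincare}, $P$ extends by linearity and continuity, with
\[\|P\phi(z)\|\leq\|\phi\|\,\mu(z)^{-k},\qquad\|P\phi-\phi\|_\Xf\leq q^{-1}\|\phi\|.\]
So $P$ is isometric, and it remains to prove that it is onto. Choose an $\FF_q$-linear projection $\varpi:\Acal\otimes W\to\Mcal_k^0(W)$ and extend it to the completions. Then $\|\varpi P-1\|\leq q^{-1}$, so $\varpi P$ is bijective. Given $\Hcal$, we can thus find $\phi$ with $\varpi(\Hcal-P\phi)=0$.

Suppose that $\Hcal\neq P\phi$. The difference is then non-zero on $\Xf$, and we scale it to have norm $1$. Its reduction is non-zero and is killed by $\varpi$. This contradicts Proposition \ref{reduction}.
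\end{proof}

We call $\Hcal\in\MM_k^m(W)$ a \emph{lift} of $\phi\in\Mcal_k^m(W)$ if $\|\Hcal-\phi\|_\Xf\leq q^{-1}$.

\begin{corollary}\label{lifting}
Let $\Lambda$ be a commutative $\FF_q$-algebra and let $W$ be a $\Lambda[\Gamma]$-module. Lifting takes finite homogeneous generating families to generating families, and finite homogeneous bases to bases, in each of the following cases:
\begin{enumerate}
\item from $\Mcal_k^m(W)$ over $\Lambda$ to $\MM_k^m(W)$ over $\widehat\Lambda$;
\item from $\Mcal^m(W)$ over $\Lambda[c]$ to $\MM^m(W)$ over $\widehat\Lambda[g_1,\dots,g_r]$;
\item from $\bigoplus_m\Mcal^m(W)$ over $\Lambda[c_1,\dots,c_{r-1},\eta]$ to $\MM(W)$ over $\widehat\Lambda[g_1,\dots,g_{r-1},h]$.
\end{enumerate}
\end{corollary}

\begin{proof}
A generating family in (1) defines a surjection $\Lambda^n\to\Mcal_k^m(W)$. Let $\iota$ be an $\FF_q$-linear section, extended to the completions. The lifts define a map $\psi:\widehat\Lambda^n\to\MM_k^m(W)$ with $\|P^{-1}\psi\iota-1\|\leq q^{-1}$. So $\psi\iota$ is bijective and $\psi$ is onto. For a basis, $\iota$ is bijective, and hence so is $\psi$.

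The scalar forms $Pc_1,\dots,Pc_r$ are algebraically independent, because their reductions are. They have the same weights as the $g_i$, so they generate $\MM^0(\FF_q)$. Likewise $Pc_1,\dots,Pc_{r-1},P\eta$ generate $\MM(\FF_q)$. A product of lifts is a lift, so (2) and (3) follow from (1), applied in each weight and type.
\end{proof}

\section{Module structures}\label{modules}

\subsection{A criterion for freeness}
Let $W$ be a $\Lambda[\Gamma]$-module. A finite $\Lambda$-basis of $W$ is \emph{adapted} if each of $W^{(1)},\dots,W^{(r)}$ is spanned by a subset of it.

\begin{proposition}\label{criterion}
If $W$ has an adapted basis, then $\Mcal^0(W)$ is a graded direct summand of a free $\Lambda[c]$-module with finitely many generators, all of weight at most $\kappa$.
\end{proposition}

\begin{proof}
For $J\subset\{1,\dots,r\}$ and $w\in W_{V_J}$, put
\[b_J(w)=\sum_{g\in N/(N\cap\Gamma_{V_J})}g\Big(\prod_{j\in J}x_j^{-1}\otimes w\Big)\in\Rcal(W)^N.\]
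The cosets correspond to the tuples $(gx_j)_{j\in J}\in\prod_{j\in J}(x_j+V_{j-1})$, and $gw$ depends only on this tuple. Hence
\begin{equation}\label{factor}
b_{J'}(w)=b_J(w)\prod_{i\in J'\setminus J}f_i\qquad(J\subset J').
\end{equation}

We claim that the $b_J(w)$ generate $\Rcal(W)^N$ over $\FF_q[f]$. Let $\phi\in\Rcal(W)^N$ satisfy $\phi_U=0$ whenever $\dim U<d$. By echelon form, each $N$-orbit of subspaces of dimension $d$ contains exactly one $V_J$. The component $\phi_{V_J}$ is invariant under the unitriangular group $N^J$ of $V_J$. By part 4 of Lemma \ref{ring}, applied to $V_J$, it is a sum of terms
\[F(f_j^J:j\in J)\sum_{g\in N^J}g\Big(\prod_{j\in J}x_j^{-1}\otimes w\Big).\]
Here $F$ is a polynomial, $w\in W_{V_J}$, and the $f_j^J$ are the analogues of the $f_j$ for $V_J$. Such a term is the $V_J$-component of $F(f_j:j\in J)\,b_J(w)$. All other components of this element lie in the $N$-orbit of $V_J$ or in dimension greater than $d$. Subtracting such elements from $\phi$, we can replace $d$ by $d+1$. The claim follows.

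For $w$ in an adapted basis, let $J(w)=\{i:w\notin W^{(i)}\}$. By \eqref{intersection}, $W_{V_J}$ is spanned by the $w$ with $J(w)\subset J$. So the $b_{J(w)}(w)$ generate $\Rcal(W)^N$ over $\Lambda[f]$, by \eqref{factor}. They are independent, because their multiples $b_{\{1,\dots,r\}}(w)$ are independent by part 4 of Lemma \ref{ring}. Their weights are at most $r$. Thus $\Rcal(W)^N$ is free over $\Lambda[c]$, on generators of weight at most $\kappa$. Finally, $[G:N]$ is prime to $q$, so averaging over $G/N$ is a $\Lambda[c]$-linear projection onto $\Mcal^0(W)$.
\end{proof}

\subsection{Algebraic representations}
Let $\rho$ be as in \eqref{algebraic}, with $\sigma$ acting on the $\FF_q$-vector space $Y$. Then $\rho$ acts on $W=\Lambda\otimes Y$, where $\Lambda=\FF_q[t_1,\dots,t_s]$, and $G$ preserves $Y$.

The group $\Gamma_i$ is generated by the maps $x_i\mapsto x_i+ax_j$, with $a\in A$ and $j\neq i$, and by the maps $x_i\mapsto\epsilon x_i$, with $\epsilon\in\FF_q^\times$. Let $\mathbf U_i\subset\GL_r$ be the unipotent algebraic group of the maps $x_i\mapsto x_i+\sum_{j\neq i}a_jx_j$. Let $Y^{(i)}\subset Y$ be the subspace fixed by $\mathbf U_i^s$ and by the elements $x_i\mapsto\epsilon x_i$ of $G$.

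\begin{lemma}\label{adapted}
We have $W^{(i)}=\Lambda\otimes Y^{(i)}$, and some basis of $Y$ is an adapted basis of $W$.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic. The maps $a\mapsto a(t_l)^{p^n}$ are distinct characters of the multiplicative monoid of $A$, so they are linearly independent. Hence no non-zero additive polynomial vanishes on the group $\{(a(t_1),\dots,a(t_s)):a\in A\}$. This group is therefore Zariski dense in $\mathbb G_a^s$ over $\FF_q(t_1,\dots,t_s)$. The first assertion follows.

Each $Y^{(i)}$ is stable under the diagonal torus of $\GL_r^s$. It is thus the sum of its weight spaces $Y^{(i)}_\lambda$. Suppose that $Y^{(i)}_\lambda$ and $Y^{(j)}_\lambda$ are both non-zero, with $i\neq j$. We show that they are equal.

Recall that in a rational representation of $\SL_2$, a non-zero weight vector fixed by the positive root subgroup has non-negative weight, and is invariant if that weight is zero. In each of the $s$ factors, consider the copy of $\SL_2$ acting on $x_i,x_j$. One of its root subgroups fixes $Y^{(i)}_\lambda$ and the opposite one fixes $Y^{(j)}_\lambda$. So $\lambda$ restricts to the weight zero, and this copy of $\SL_2$ fixes both spaces pointwise. It follows that both are fixed by the element $x_i\mapsto x_j$, $x_j\mapsto-x_i$ of $G$. This element conjugates $\Gamma_i$ to $\Gamma_j$, so $Y^{(i)}_\lambda=Y^{(j)}_\lambda$.

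Thus each $Y_\lambda$ contains at most one non-zero subspace of the form $Y^{(i)}_\lambda$. Extending a basis of that subspace to a basis of $Y_\lambda$, for each $\lambda$, gives an adapted basis.
\end{proof}

By this lemma and \eqref{intersection}, each $W_U$ has the form $\Lambda\otimes Y_U$. The twists $\rho\otimes\det^{-m}$ are again algebraic, and so
\[\Mcal^m(\rho)=\Lambda\otimes\Ncal^m,\qquad\text{where }\Ncal^m=\Mcal^m(\rho)\cap(R\otimes Y).\]

\begin{theorem}\label{structure}
Let $r\geq2$ and let $\rho$ be an algebraic representation of $\GL_r(A)$ in $s$ variables.

1. For each type $m$, the module $\MM^m(\rho)$ is free of rank $\dim\rho$ over $\TT_s[g_1,\dots,g_r]$, with a basis of forms of weight at most $\kappa$.

2. The module $\MM(\rho)$ is free of rank $\dim\rho$ over $\TT_s[g_1,\dots,g_{r-1},h]$.
\end{theorem}

\begin{proof}
Over $\FF_q[c]$, the module $\Ncal^m$ is a direct summand of $\Mcal^m(\rho)$. By Proposition \ref{criterion} and Lemma \ref{adapted}, it is projective and generated in weights at most $\kappa$. It is graded, so it is free. Put $Y'=Y\otimes\det^{-m}$. Since $c_r\in I_V$,
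\begin{equation}\label{sandwich}
c_r(R\otimes Y')^G\subset\Ncal^m\subset(R\otimes Y')^G.
\end{equation}
The fraction field of $R$ is Galois over $\FF_q(c)$ with group $G$. By Galois descent, $\Ncal^m$ has rank $\dim Y$. Corollary \ref{lifting} now gives 1.

The sum $\bigoplus_m\Ncal^m$ is a finite module over the polynomial ring $\FF_q[c_1,\dots,c_{r-1},\eta]$, graded by weight and type. It is free over the subring $\FF_q[c]$, so it has depth $r$. By the Auslander--Buchsbaum formula it is free. Its rank over $\FF_q[c]$ is $(q-1)\dim Y$ and the ring extension has degree $q-1$, so its rank is $\dim Y$. Corollary \ref{lifting} gives 2.
\end{proof}

\subsection{Arbitrary representations, and a non-example}

\begin{theorem}\label{arbitrary}
Let $s\geq0$ and let $\rho:\Gamma\to\GL_n(\FF_q(t_1,\dots,t_s))$ be any homomorphism.

1. Each $\MM^m(\rho)$ is finitely generated over $\KK_s[g_1,\dots,g_r]$. If $r=2$, it is free of rank $n$.

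2. For each $r\geq3$ there is such a $\rho$, with $s=0$, for which $\MM^0(\rho)$ is not free.
\end{theorem}

\begin{proof}
Let $\Lambda=\FF_q(t_1,\dots,t_s)$. The $\Lambda[c]$-module $\Mcal^m(\rho)$ is finitely generated, since it is contained in $R\otimes\Lambda^n$. It has rank $n$, as in \eqref{sandwich}. Any two subspaces of a vector space admit an adapted basis. So 1 follows from Proposition \ref{criterion} and Corollary \ref{lifting}.

For 2, let $W'$ be the permutation module over $\FF_q$ of the projective space of the free $A/\theta^2$-module $L/\theta^2L$. Let $\epsilon:W'\to\FF_q$ be the sum of the coefficients, and let $W=\ker\epsilon$. The projective space is a single $\Gamma$-orbit, of cardinality divisible by $q$. By Theorem \ref{comparison}, the forms of weight zero for $W'$ are the invariant constants, so $\epsilon$ kills them.

For $0\neq a\in L$, let $[a]$ be the point defined by $a$ divided by the greatest common divisor of its coordinates. For $k\geq1$, the series $\sum_{a\neq0}a(z)^{-k}[a]$ lies in $\MM_k^0(W')$, and $\epsilon$ maps it to the scalar Eisenstein series. Write $S=\CC_\infty[g_1,\dots,g_r]$ and $\mathfrak m=(g_1,\dots,g_r)$. We obtain an exact sequence
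\[0\longrightarrow\MM^0(W)\longrightarrow\MM^0(W')\longrightarrow\mathfrak m\longrightarrow0.\]
For $r\geq3$ we have $\Ext^1_S(\mathfrak m,S)=\Ext^2_S(\CC_\infty,S)=0$. If $\MM^0(W)$ were free, the sequence would therefore have a graded section $\iota$. Consider
\[\Hcal=\iota(g_r)/g_r=\iota(g_{r-1})/g_{r-1}.\]
The first expression shows that $\Hcal$ is holomorphic. The second shows that it satisfies the growth condition. So $\Hcal$ is a form of weight zero with $\epsilon(\Hcal)=1$, a contradiction.
\end{proof}

\section{Bases of Eisenstein series}\label{bases}

\subsection{Admissible pairs}
We now take $\rho=\rho_s$ with $s\geq1$, so that $Y=V^{\otimes s}$. Fix $0\leq m\leq q-2$. A \emph{pair of length $j$} consists of a vector $\bn\in\ZZ_{\geq1}^j$ and a map $\alpha:\{1,\dots,s\}\to\{1,\dots,j\}$. Its \emph{weight} is $n_1+\dots+n_j$. For $1\leq i\leq j$ and $0\leq l\leq s$ put
\[s_i=|\alpha^{-1}(i)|,\qquad\nu_i(l)=\frac{n_i-s_i-m}{q-1}-|\{l'\leq l:\alpha(l')=i\}|.\]

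\begin{definition}
The pair $(\bn,\alpha)$ is \emph{admissible} if all $\nu_i(l)$ are integers and, for $1\leq i<j$,
\[\nu_i(l)>\nu_{i+1}(l)\quad(0\leq l\leq s),\qquad\nu_i(s)-\nu_{i+1}(s)\geq n_{i+1}.\]
\end{definition}

For $a=\sum a_ix_i\in L$, write $\chi_t(a)=\sum a_i(t)x_i$. For $m=0$ we set
\[\Ecal_{\bn,\alpha}(z)=\sum_{a_1,\dots,a_j\in L\setminus\{0\}}\frac{\chi_{t_1}(a_{\alpha(1)})\otimes\cdots\otimes\chi_{t_s}(a_{\alpha(s)})}{a_1(z)^{n_1}\cdots a_j(z)^{n_j}}.\]
This is a tensor product of $j$ Eisenstein series. The $i$-th has weight $n_i$ and involves the variables $t_l$ with $\alpha(l)=i$.

For $m\neq0$ we take $j=r$. We define $\Ecal_{\bn,\alpha}$ by restricting the sum to the $A$-bases $(a_1,\dots,a_r)$ of $L$ and multiplying each term by $\det(a_1,\dots,a_r)^m$. In both cases, the estimates in the proof of Lemma \ref{poincare} show that $\Ecal_{\bn,\alpha}$ is a form of type $m$. They also show that it lifts the finite subsum $\phi_{\bn,\alpha}\in\Ncal^m$ in which all $a_i$ lie in $V$.

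\begin{theorem}\label{basis}
The $\TT_s$-module $\MM_k^m(\rho_s)$ has as a basis the series $\Ecal_{\bn,\alpha}$, where $(\bn,\alpha)$ runs through the admissible pairs of weight $k$. The length ranges over $1,\dots,r$ if $m=0$, and equals $r$ if $m\neq0$.
\end{theorem}

For example, in type zero the only possible pair of weight one has $j=n_1=1$. It is admissible exactly when $s\equiv1\pmod{q-1}$. This extends to all ranks Pellarin's solution \cite{Pel} of \cite[Problem 1.1]{PP}. The proof of the theorem occupies the next two subsections.

\subsection{Invariants and the Steinberg module}
Here $r\geq1$. Let $\delta$ be the determinant of $G$ acting on $V$, so that $\delta=\det^{-1}$. Put $x_\alpha=x_{\alpha(1)}\otimes\cdots\otimes x_{\alpha(s)}$, and let $I_{V,k}$ be the part of $I_V$ of weight $k$.

\begin{proposition}\label{finitebasis}
Let $Q=I_{V,k}\otimes V^{\otimes s}\otimes\delta^m$. The elements $\sum_{g\in G}g(x^{-\bn}\otimes x_\alpha)$, for $(\bn,\alpha)$ admissible of length $r$ and weight $k$, form a basis of $Q^G$.
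\end{proposition}

We may assume $k\geq r$. We use three standard facts about the Steinberg module $\St$ of $G$ over $\FF_q$.
\begin{itemize}
\item It is projective, of dimension $|N|$ \cite{Hum}.
\item It is generated by symbols $[v_1,\dots,v_r]$ with $v_i\in V\setminus\{0\}$. The relations are that a symbol with dependent entries is zero, and that $\sum_i(-1)^i[v_0,\dots,\widehat{v_i},\dots,v_r]=0$ \cite[\S3]{LS}.
\item Its character is $\frac1{r!}\sum_{w\in S_r}\sgn(w)\operatorname{Ind}_{\mathsf T_w}^G1$. The torus $\mathsf T_w\subset G$ is conjugate over $\Fbar$ to the group of diagonal matrices whose entries satisfy $\zeta_i^q=\zeta_{w(i)}$ \cite[\S7]{DL}.
\end{itemize}

By Cramer's rule, $[v_1,\dots,v_r]\mapsto\det(v_1,\dots,v_r)/(v_1\cdots v_r)$ defines a surjection $\St\to I_{V,r}\otimes\delta$. It is bijective by Lemma \ref{ring}. Let $\omega\in\St$ be the generator corresponding to $1/(x_1\cdots x_r)$.

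Write $\Sym(V)=\FF_q[X_1,\dots,X_r]$, with $X_i$ a second copy of $x_i$, and let $\xi_1,\dots,\xi_r$ be the dual basis of $V^*$. The Taylor expansion of $F(x-X)$ defines a $G$-map
\[I_{V,r}\otimes\Sym^{k-r}(V)^*\longrightarrow I_{V,k}.\]
The coefficient of $X^{\bn-1}:=\prod X_i^{n_i-1}$ in $\prod(x_i-X_i)^{-1}$ is $x^{-\bn}$. By Lemma \ref{ring}, the map is therefore onto, and it is bijective because the dimensions agree. Thus
\[Q\cong\St\otimes Z^*,\qquad Z=(V^*)^{\otimes s}\otimes\Sym^{k-r}(V)\otimes\delta^{1-m}.\]
Under this isomorphism $x^{-\bn}\otimes x_\alpha$ corresponds to $\omega$ tensored with the coordinate function of the monomial $\xi_\alpha X^{\bn-1}$.

Since $Q$ is projective, summation over $G$ identifies the coinvariants $Q_G$ with $Q^G$. The dual of $Q_G$ is $\Hom_G(\St,Z)$. Lemma \ref{leading} below shows that no non-zero linear form on $Q_G$ kills all the admissible elements, so these elements span. Lemma \ref{count} shows that their number is $\dim Q_G$. Together the two lemmas prove Proposition \ref{finitebasis}.

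\subsubsection{Leading monomials}
The diagonal torus acts on $\xi_\alpha X^{\bn-1}$ through the character $(n_i-s_i-m)_i\in\ZZ^r$. We order the monomials lexicographically, first by this character and then by the word $\alpha(1)\cdots\alpha(s)$.

\begin{lemma}\label{leading}
If $0\neq\varphi\in\Hom_G(\St,Z)$, then the largest monomial of $\varphi(\omega)$ is indexed by an admissible pair.
\end{lemma}

\begin{proof}
Let $(\bn,\alpha)$ be its index. The diagonal matrices of $G$ fix $\omega$, so the $\nu_i(l)$ are integers. Fix $i<r$. Let $w$ exchange $x_i$ and $x_{i+1}$, and let $u(c)$ send $x_{i+1}$ to $x_{i+1}+cx_i$. Then
\begin{equation}\label{manin}
w\omega=-\omega,\qquad(1-w)\sum_{c\in\FF_q}u(c)\omega=\omega.
\end{equation}
For the second relation, use
\[\frac1{x(y+cx)}+\frac1{y(x+c^{-1}y)}=\frac1{xy}\qquad(c\neq0).\]
It shows that the left side is $2\omega+(q-1)\omega=\omega$.

Let $\Phi$ be the part of $\varphi(\omega)$ supported on the pairs $(\bn',\alpha')$ with $n'_j=n_j$ and $\alpha'^{-1}(j)=\alpha^{-1}(j)$ for all $j\neq i,i+1$. Taking this part commutes with $w$ and $u(c)$, so $\Phi$ also satisfies \eqref{manin}.

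Define the \emph{height} of a monomial as the $i$-th coordinate of its character minus the $(i+1)$-th. Then $w$ reverses heights. Also $u(c)=\sum_bc^be_b$, where $e_0=1$ and $e_b$ raises heights by $2b$. The largest height in $\Phi$ is
\[D=(q-1)d,\qquad d=\nu_i(0)-\nu_{i+1}(0).\]
Let $\Phi_0$ be the component of that height. For a non-zero tensor $\Theta$, let $\varepsilon(\Theta)\geq0$ be the degree of $u(c)\Theta$ in the indeterminate $c$. We claim that
\begin{equation}\label{zerocount}
\varepsilon(\Phi_0)<d.
\end{equation}

Since $w\Phi=-\Phi$, the heights of $\Phi$ lie in $[-D,D]$. Put $\Psi=\sum_{c\in\FF_q}u(c)\Phi$. The operator $e_0$ contributes $q\Phi=0$ to this sum, so all heights of $\Psi$ exceed $-D$. Hence all heights of $w\Psi$ are less than $D$. As $\Psi=\Phi+w\Psi$, the heights of $\Psi$ lie in $(-D,D]$, and its component of height $D$ is $\Phi_0$.

Let $j=\varepsilon(\Phi_0)$, and let $F(c)$ be the component of $u(c)\Psi$ of height $D+2j$. It involves only powers $c^b$ with $j\leq b<D+j$, and its coefficient of $c^j$ is $e_j\Phi_0\neq0$. Moreover $F(c+c_0)=F(c)$ for $c_0\in\FF_q$, because $u(c_0)$ fixes $\Psi$. So $(c^q-c)^j$ divides $F$, and $qj<D+j$. This proves \eqref{zerocount}.

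Let $\Phi_l\neq0$ be the coefficient of $\xi_{\alpha(1)}\otimes\cdots\otimes\xi_{\alpha(l)}$ in $\Phi_0$. It is a tensor in the remaining factors of $Z$. The map $u(c)$ sends $\xi_i$ to $\xi_i-c\xi_{i+1}$ and fixes the other $\xi_j$. There are three cases.
\begin{itemize}
\item If $\alpha(l)\neq i,i+1$, then $\Phi_{l-1}=\xi_{\alpha(l)}\otimes\Phi_l$, and $\varepsilon(\Phi_l)=\varepsilon(\Phi_{l-1})$.
\item If $\alpha(l)=i$, then $\Phi_{l-1}=\xi_i\otimes\Phi_l$ by maximality of $\alpha$, and $\varepsilon(\Phi_l)=\varepsilon(\Phi_{l-1})-1$.
\item If $\alpha(l)=i+1$, then $\Phi_{l-1}=\xi_{i+1}\otimes\Phi_l+\xi_i\otimes\Theta$ for some $\Theta$. Both $u(c)\Theta$ and $u(c)\Phi_l-c\,u(c)\Theta$ have degree at most $\varepsilon(\Phi_{l-1})$. So $\varepsilon(\Phi_l)\leq\varepsilon(\Phi_{l-1})+1$.
\end{itemize}
Starting from \eqref{zerocount}, we obtain $0\leq\varepsilon(\Phi_l)<\nu_i(l)-\nu_{i+1}(l)$ for all $l$. Finally, $\Phi_s$ is a multiple of $X^{\bn-1}$, so $\varepsilon(\Phi_s)=n_{i+1}-1$. These are the required inequalities.
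\end{proof}

\subsubsection{The dimension}

\begin{lemma}\label{count}
The dimension of $\Hom_G(\St,Z)$ is the number of admissible pairs of length $r$ and weight $k$.
\end{lemma}

\begin{proof}
Since $\St$ is projective, the dimension is the scalar product of its character with the Brauer character of $Z$. So
\begin{equation}\label{tori}
\dim\Hom_G(\St,Z)=\frac1{r!}\sum_{w\in S_r}\sgn(w)\dim Z^{\mathsf T_w}.
\end{equation}
A character of the diagonal torus is trivial on $\mathsf T_w$ exactly when it equals $q\nu-w\nu$ for some $\nu\in\ZZ^r$, and $\nu$ is then unique. Put $\mathsf a_\nu=\det(\zeta_i^{\nu_j})$, and let $\mathsf h_n$ be the complete symmetric polynomial of degree $n$. The formal character of $Z$ is
\[\ch Z=(\zeta_1^{-1}+\dots+\zeta_r^{-1})^s\,\mathsf h_{k-r}\,(\zeta_1\cdots\zeta_r)^{1-m}.\]
Thus \eqref{tori} equals $\frac1{r!}\sum_\nu[\zeta^{q\nu}](\mathsf a_\nu\ch Z)$, where the brackets extract a coefficient. The summand is symmetric in $\nu$, and it vanishes if two entries of $\nu$ agree. The dimension is therefore
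\[\sum_{\nu_1>\dots>\nu_r}[\zeta^{q\nu}](\mathsf a_\nu\ch Z).\]

We expand this by Pieri's rules. Multiplying an alternant by $\sum\zeta_i^{-1}$ lowers one entry of its index by $1$, in all ways that keep the index strictly decreasing. After $s$ steps we get one alternant $\mathsf a_{\nu(s)}$ for each word $\alpha$ whose successive indices $\nu=\nu(0),\dots,\nu(s)$ are strictly decreasing. Multiplication by $\mathsf h_{k-r}$ then adds $n_i-1\geq0$ to the $i$-th entry, in all ways with $\sum n_i=k$ and $n_{i+1}\leq\nu_i(s)-\nu_{i+1}(s)$. The last factor adds $1-m$ to each entry. The resulting index equals $q\nu$ exactly when $(q-1)\nu_i=n_i-s_i-m$ for all $i$. So the sum counts the admissible pairs.
\end{proof}

\subsection{Proof of Theorem \ref{basis}}
The vectors of $V^{\otimes s}$ fixed by $\mathbf U_i^s$ form the $s$-th tensor power of the span of the $x_j$ with $j\neq i$. After twisting by $\det^{-m}$, the element $x_i\mapsto\epsilon x_i$ acts on them by $\epsilon^m$. Hence, for a proper subspace $U$, the space $Y_U$ attached to $\rho_s\otimes\det^{-m}$ is $U^{\otimes s}$ if $m=0$, and is zero otherwise.

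If $m\neq0$, then $\Ncal_k^m=Q^G$. By Proposition \ref{finitebasis}, the admissible $\phi_{\bn,\alpha}$ form a basis of it.

If $m=0$, taking the components at $V_1,\dots,V_r$ gives
\begin{equation}\label{strata}
\Ncal^0\cong\bigoplus_{j=1}^r\big(I_{V_j}\otimes V_j^{\otimes s}\big)^{\GL(V_j)}.
\end{equation}
For a pair of length $j$, the components of $\phi_{\bn,\alpha}$ in dimension greater than $j$ vanish. Its component at $V_j$ is $\sum_{g\in\GL(V_j)}g(x^{-\bn}\otimes x_\alpha)$. By Proposition \ref{finitebasis}, applied to each $V_j$, and triangularity, the admissible $\phi_{\bn,\alpha}$ form a basis of $\Ncal^0$.

In both cases Corollary \ref{lifting} completes the proof.\hfill$\qed$

\subsection{The weights of the generators}
For $w\in S_j$ let $C_w=\{\zeta\in(\CC^\times)^j:\zeta_i^q=\zeta_{w(i)}\text{ for all }i\}$. This is a finite group of tuples of complex roots of unity. Put
\[H_j^m(T)=\frac1{j!}\sum_{w\in S_j}\frac{\sgn(w)}{|C_w|}\sum_{\zeta\in C_w}(\zeta_1+\dots+\zeta_j)^s\prod_{i=1}^j\frac{\zeta_i^m\,T}{\zeta_i-T}.\]
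Let $H^0=H_1^0+\dots+H_r^0$, and let $H^m=H_r^m$ for $m\neq0$.

\begin{corollary}\label{weights}
The rank of $\MM_k^m(\rho_s)$ is the coefficient of $T^k$ in $H^m(T)$. A basis of $\MM^m(\rho_s)$ over $\TT_s[g_1,\dots,g_r]$ can be chosen among the series of Theorem \ref{basis}. The weights $k_1,\dots,k_{r^s}$ of such a basis satisfy
\begin{equation}\label{numerator}
\sum_iT^{k_i}=H^m(T)\prod_{i=1}^r\big(1-T^{q^i-1}\big).
\end{equation}
If $m=0$ and $s$ is a sufficiently large multiple of $q-1$, the weight $\kappa$ occurs. So the bound in Theorem \ref{structure} is optimal for all $q$ and $r$.
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{tori} and \eqref{strata}, by averaging the Brauer character of $Z$ over each torus. Next, choose admissible $\phi_{\bn,\alpha}$ whose classes form a basis of $\Ncal^m/(c_1,\dots,c_r)\Ncal^m$. They form a basis of the free module $\Ncal^m$. Corollary \ref{lifting} gives the second assertion, and \eqref{numerator} follows.

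Now let $m=0$, divide \eqref{numerator} by $r^s$, and let $s\to\infty$ through multiples of $q-1$. Only the terms with $j=r$ and $\zeta_1=\dots=\zeta_r$ survive. Evaluating the Steinberg character at the identity gives $\frac1{r!}\sum_w\sgn(w)/|C_w|=|N|/|G|$. The coefficientwise limit is therefore
\[\frac{|N|}{|G|}\sum_{\zeta^{q-1}=1}F(T/\zeta),\qquad F(T)=\prod_{i=1}^r\big(T+T^2+\dots+T^{q^i-1}\big).\]
Its coefficient of $T^\kappa$ is $(q-1)|N|/|G|$, which is positive.
\end{proof}

When there are few variables, the generators have a simple form. Put
\[\Ecal_n(t)=\sum_{0\neq a\in L}a(z)^{-n}\chi_t(a).\]

\begin{corollary}\label{smalls}
If $1\leq s\leq q-1$, the forms $\Ecal_{q^{i_1}}(t_1)\otimes\cdots\otimes\Ecal_{q^{i_s}}(t_s)$, with $0\leq i_l<r$, are a basis of $\MM^0(\rho_s)$ over $\TT_s[g_1,\dots,g_r]$. Moreover $\Ecal_1,\Ecal_q,\dots,\Ecal_{q^{r-1}}$ are a basis of $\MM(\rho_t^*)$ over $\TT_1[g_1,\dots,g_{r-1},h]$.
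\end{corollary}

\begin{proof}
Put $E_{n,d}=\sum_{0\neq v\in V}v^{-n}\otimes v^{\otimes d}$. By the proof of Theorem \ref{basis}, products of these sums span $\Ncal^0$. We have $E_{n,0}\in\FF_q[c]$. Let $\ell(T)=\sum_{i<r}\ell_iT^{q^i}$ be the polynomial with coefficients in $\FF_q(V)\otimes V$ such that $\ell(v)=1\otimes v$ for all $v\in V$. For $1\leq d\leq q-1$, the degree of $\ell^{\otimes d}$ is less than $q^r$. Since $e'(T)=1$, Lagrange interpolation gives
\[\frac{\ell(T)^{\otimes d}}{e(T)}=\sum_{v\neq0}\frac1{T-v}\otimes v^{\otimes d}=-\sum_{n\geq1}E_{n,d}T^{n-1}.\]
So each $E_{n,d}$ is an $\FF_q[c]$-combination of tensor products of the $\ell_i$. The case $d=1$ shows that the $-E_{q^i,1}$, for $i<r$, are related to the $\ell_i$ by a unitriangular matrix over $\FF_q[c]$. Hence the $r^s$ tensor products of the $E_{q^i,1}$ generate $\Ncal^0$. As $\Ncal^0$ has rank $r^s$, they form a basis.

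Let $s=1$. The weights $q^i$, for $i<r$, are less than the weight of $\eta$. So the $E_{q^i,1}$ remain independent in $\bigoplus_m\Ncal^m$ modulo $(c_1,\dots,c_{r-1},\eta)$. This module is free of rank $r$, so they form a basis of it. Both assertions now follow from Corollary \ref{lifting}.
\end{proof}

The first assertion fails for $s\geq q$, because Theorem \ref{basis} then gives a form of weight less than $s$.

\section{Hecke operators}\label{hecke}

Let $\beta_0$ be a matrix with entries in $A$ and non-zero determinant. For $\beta\in\Gamma\beta_0\Gamma$, the matrix $\rho_s(\beta)^{-1}$ has entries in $\FF_q[t_1,\dots,t_s]$. Following \cite[\S5]{PP}, up to normalization, we define for $\Hcal\in\MM_k^m(\rho_s)$
\[(T_{\beta_0}\Hcal)(z)=\sum_{\beta\in\Gamma\backslash\Gamma\beta_0\Gamma}\det(\beta)^m\rho_s(\beta)^{-1}\Hcal(\beta z).\]
The stability results of \cite{PP,Pel} for modular forms in rank two extend as follows.

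\begin{corollary}
For all $r$ and $s$, the operator $T_{\beta_0}$ preserves $\MM_k^m(\rho_s)$.
\end{corollary}

\begin{proof}
The sum is well defined, and it satisfies the functional equations because $\Gamma$ permutes the cosets. The entries of $\beta z$ span a sublattice of the lattice spanned by the entries of $z$, so $\mu(\beta z)\geq\mu(z)$. We may assume $k\geq0$, since there are no forms of negative weight. Theorem \ref{comparison} then bounds $T_{\beta_0}\Hcal$ by a constant multiple of $\mu(z)^{-k}$. The growth condition follows from \eqref{minimum}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP} D. Basson, F. Breuer and R. Pink, \emph{Drinfeld modular forms of arbitrary rank}, Mem. Amer. Math. Soc. 304 (2024).

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem{FP} J. Fresnel and M. van der Put, \emph{Rigid analytic geometry and its applications}, Birkh\"auser, 2004.

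\bibitem{Gek} E.-U. Gekeler, \emph{On Drinfeld modular forms of higher rank}, J. Th\'eor. Nombres Bordeaux 29 (2017), 875--902.

\bibitem{GU} O. Gezmi\c{s} and \"O. \"Ulkem, \emph{A family of Hecke eigenforms for Drinfeld modular forms of arbitrary rank}, arXiv:2509.20895.

\bibitem{Hum} J. E. Humphreys, \emph{Modular representations of finite groups of Lie type}, Cambridge University Press, 2006.

\bibitem{Kly} A. A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. 35 (1990), 337--375.

\bibitem{LS} R. Lee and R. H. Szczarba, \emph{On the homology and cohomology of congruence subgroups}, Invent. Math. 33 (1976), 15--53.

\bibitem{MM} C. Marks and G. Mason, \emph{Structure of the module of vector-valued modular forms}, J. London Math. Soc. 82 (2010), 32--48.

\bibitem{MP} S. A. Mitchell and S. B. Priddy, \emph{Stable splittings derived from the Steinberg module}, Topology 22 (1983), 285--298.

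\bibitem{Pel12} F. Pellarin, \emph{Values of certain $L$-series in positive characteristic}, Ann. of Math. 176 (2012), 2055--2093.

\bibitem{Pel} F. Pellarin, \emph{The analytic theory of vectorial Drinfeld modular forms}, Mem. Amer. Math. Soc.; arXiv:1910.12743.

\bibitem{PP} F. Pellarin and R. Perkins, \emph{Vectorial Drinfeld modular forms over Tate algebras}, arXiv:1603.07914.

\bibitem{Pink} R. Pink, \emph{Compactification of Drinfeld moduli spaces as moduli spaces of $A$-reciprocal maps and consequences for Drinfeld modular forms}, arXiv:1903.02432.

\bibitem{PS} R. Pink and S. Schieder, \emph{Compactification of a Drinfeld period domain over a finite field}, J. Algebraic Geom. 23 (2014), 201--243.

\bibitem{Tei} J. Teitelbaum, \emph{The Poisson kernel for Drinfeld modular curves}, J. Amer. Math. Soc. 4 (1991), 491--511.

\bibitem{Ter} H. Terao, \emph{Algebras generated by reciprocals of linear forms}, J. Algebra 250 (2002), 549--558.

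\bibitem{WW} J. Wan and W. Wang, \emph{The $GL_n(q)$-module structure of the symmetric algebra around the Steinberg module}, arXiv:1012.0406.

\end{thebibliography}

\end{document}
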